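\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[String topology, fusion and the Verlinde algebra]{A Calabi--Yau duality between string topology and fusion, and the Verlinde algebra}
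\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\to M$ be a principal $G$-bundle. For $G$ a compact Lie group and $M$ a closed manifold, Gruher showed that the string product and the fusion coproduct make the homology of $Ad(E)$ a Frobenius algebra. We lift this to a circle-invariant Calabi--Yau structure on the string topology ring spectrum. The result allows twisted coefficients, Poincar\'e duality spaces as bases, and finite loop spaces or $p$-compact groups as fibers. In the untwisted case our hypotheses on $G$ are also necessary. We then show that in $p$-adic $K$-theory at a nondegenerate level the same structure exists over the noncompact base $BG$. Up to one sign, the resulting Frobenius algebra is the completed Verlinde algebra with its usual trace. The factors lost in the completion are recovered from centralizers in $G$.
\end{abstract}

\maketitle

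\section{Introduction}

Let $G$ be a compact Lie group and $E\to M$ a principal $G$-bundle over a closed manifold. Gruher \cite{gruher} proved that $h_*(Ad(E))$ is a Frobenius algebra when the coefficients of $h_*$ form a graded field and suitable orientations exist. The product is the string product of Gruher and Salvatore \cite{gs}, and the coproduct is dual to the fusion product of Freed, Hopkins and Teleman \cite{fht1}. Cohen and Klang \cite{ck} lifted this to a ``twisted compact Calabi--Yau'' structure on the ring spectrum $Ad(E)^{-TM}$. Their trace is defined on Hochschild homology with coefficients in a bimodule, and no invariance under the circle is asserted. That invariance is the datum from which field theories with higher operations are built \cite{costello,bsz}.

Gruher's duality is untwisted and uses the compactness of $M$, whereas the Verlinde algebra appears in twisted $K$-theory over $BG$. She left the relation between the two Frobenius algebras for later study. Gruher and Westerland \cite{gw} treated the untwisted limit $M\to BG$ and settled her rigidification conjecture. For symplectic groups, Kriz, Westerland and Levin \cite{kwl} matched the twisted string product in this limit with the completed Verlinde product. They asked whether string topology can produce a self-dual field theory, and found that the loop coproduct does not. In the push--pull construction of the Verlinde field theory \cite{fhtor}, the counit is obtained indirectly, because there is no pushforward along $BG\to *$.

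In this paper we prove circle invariance, with twistings and in greater generality. We then show that Gruher's own formulas, including her counit, make sense over $BG$ at a nondegenerate level and give the completed Verlinde field theory. We now state the results.

Let $R$ be an $E_\infty$-ring. Let $\V$ be the $\infty$-category of $R$-modules or, if $R$ is $p$-complete, that of $p$-complete $R$-modules. Write $\one$ for its unit, and call an object \emph{perfect} if it lies in the thick subcategory generated by $\one$. For a local system $Y\colon B\to\V$ we write $\Gamma(B;Y)$ for its limit and $C(B;Y)$ for its colimit.

\begin{definition}
A \emph{cyclic trace} on an $E_1$-algebra $A$ is an $S^1$-equivariant map $HH(A)\to\lambda$, where $S^1$ acts trivially on $\lambda$. It is a \emph{Calabi--Yau structure} if $\lambda$ is invertible and $A\otimes A\to A\to HH(A)\to\lambda$ is a duality pairing.
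\end{definition}

A Calabi--Yau algebra is in particular a symmetric Frobenius algebra in the homotopy category, with a degree shift. Its counit $\epsilon\colon A\to\lambda$ is the map underlying the trace.

\begin{definition}
An \emph{orientation} of a space $B$ is an equivalence between its dualizing local system $D_B$ (see section~\ref{s:string}) and a constant invertible object $\mu_B$.
\end{definition}

For a closed manifold $M$ we have $D_M=S^{-TM}\otimes\one$, so this is an $R$-orientation. For a compact Lie group we have $D_{BG}=S^{\g}\otimes\one$, so it is Gruher's adjoint orientation.

Fix an abelian group $\Lambda$, an integer $n\geq1$ and a map of $E_\infty$-groups $\chi\colon K(\Lambda,n)\to BGL_1R$. A \emph{twisting} for a topological group $G$ is a map $\tau\colon BG\to K(\Lambda,n+1)$. The main example is $\tau\in H^4(BG;\Z)$ for complex $K$-theory. Let $R^\tau[G]\in\V$ be the Thom spectrum of $\chi\circ\Omega\tau$. With the conjugation action it is a local system of algebras $\A$ on $BG$, and we use the same letter for its pullbacks.

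When $G$ is a Lie group, $s$ and $m$ denote the unit section and the fiberwise multiplication of $Ad(E)$, and $\tilde\Delta$ is the inclusion of $Ad(E)\times_MAd(E)$ in $Ad(E)\times Ad(E)$.

\begin{thm}\label{main}
Let $G$ be a topological group and $\tau$ a twisting such that $R[G]$ and $R^\tau[G]$ are perfect. Let $E\to M$ be a principal $G$-bundle over a finitely dominated space, and put $A=\Gamma(M;\A)$.
\begin{enumerate}
\item[(a)] $A$ has a cyclic trace with values in $C(M;D_M)\otimes C(BG;D_{BG})$. Orientations of $M$ and $BG$ turn it into a Calabi--Yau structure with values in $\mu_M\otimes\mu_{BG}$.
\item[(b)] If $M$ is a closed manifold and $G$ is a compact Lie group, then $A$ is the $\tau$-twisted $R$-homology spectrum of $Ad(E)^{-TM}$. In the oriented case its product is the string product $m_*\tilde\Delta_!$, its coproduct is the fusion coproduct $\tilde\Delta_*m_!$, and its counit is $(pt)_*s_!$.
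\end{enumerate}
Conversely, let $\V$ be the category of all $R$-modules and let $G$ be any topological group. If $R[G]$ has a Calabi--Yau structure, then $R[G]$ is perfect and $BG$ is orientable.
\end{thm}

Taking $R$ to be the sphere, we get a circle-invariant map
\[THH(Ad(E)^{-TM})\to M^{-TM}\wedge BG^{\g}\]
with no orientation hypothesis. Thom classes then give a circle-invariant lift of Gruher's counit for every theory $h_*$ in her theorem, whether or not it is $E_\infty$.

Now let $R=K_p$ be $p$-complete complex $K$-theory and work with $p$-complete modules. Let $G$ be a compact connected Lie group with maximal torus $T$ and Weyl group $W$. A class $\tau\in H^4(BG;\Z)$ restricts to a quadratic form on $\pi_1T$, whose Hessian is a homomorphism $b\colon\pi_1T\to\Hom(T,U(1))$. We call $\tau$ \emph{nondegenerate} if $b$ is injective. The common kernel $F\subset T$ of the characters in the image of $b$ is then finite. Write $F=F_p\times F_{p'}$ for its decomposition into $p$-primary and prime-to-$p$ parts.

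At such a level, the action of $G$ on $E$ no longer has to be free.

\begin{thm}\label{nonfree}
Let $\tau$ be nondegenerate, let $E$ be any closed $G$-manifold, and let $B=EG\times_GE$. Suppose that the bundles $\g$ over $BG$ and $TE$ over $B$ are $K_p$-oriented. Then $A=\Gamma(B;\A)$ is a Calabi--Yau algebra, with coproduct $\tilde\Delta_*m_!$ and counit $(pt)_*s_!$.
\end{thm}

The case $E=*$ is the universal bundle. There $A$ is the inverse limit of the twisted string topology spectra of the manifolds approximating $BG$. Fix an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$, so that classes in $K_p^0(BT)$ can be evaluated at elements of $T$ of $p$-power order.

\begin{thm}\label{verlinde}
Suppose that $\tau$ is nondegenerate and $\pi_1G$ is torsion free. Orient $\g$ by a spin$^c$ structure, and let $e\in K_p^0(BT)$ be the resulting Euler class of $\g/\ft$. Put $A=\Gamma(BG;\A)$. Then $\pi_1A=0$, and $\pi_0A$ is the quotient of $K_p^0(BG)$ by the classes that vanish at the regular elements of $F_p$. The counit is
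\begin{equation}\label{formula}
\epsilon(f)=\pm\frac1{|W|\,|F|}\sum_{t\in F_p}e(t)^2f(t),
\end{equation}
with a sign independent of $f$.

In particular, let $G$ be simple and simply connected, give $\g$ its spin structure, and let $\tau=k+h^\vee$ with $k\geq0$. Then $(\pi_0A,\pm\epsilon)$ is, as a Frobenius algebra, the completion of the level $k$ Verlinde algebra $V_k$ at $p$ and the augmentation ideal. For $\tau=0$, on the other hand, $A$ is not dualizable and so has no Calabi--Yau structure.
\end{thm}

The completion discards some factors of $V_k\otimes\Z_p$. Corollary~\ref{all} shows that, after an unramified extension of scalars, every factor is the string topology algebra of the classifying space of a cover of a centralizer in $G$. We do not construct an integral, genuinely equivariant lift of $V_k$; see section~\ref{s:further}.

Two examples illustrate these statements.

\begin{example} $M=*$. If $G$ is a connected finite loop space or $p$-compact group, then $D_{BG}$ is a spherical fibration over a simply connected space \cite{klein,bauer}. Hence $C_*(G;\Z)$, respectively $C_*(G;\mathbb F_p)$, is a Calabi--Yau algebra. For Lie groups, a homological shadow of this is the Batalin--Vilkovisky structure on $HH^*(C_*G)$ found by Chataur and Menichi \cite{cm}.
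\end{example}

\begin{example} $G=SU(2)$ and $\tau=\ell\geq2$. Here $K_p^\tau[G]\simeq K_p/\ell$ and $F$ is the group of $2\ell$-th roots of unity. Over a closed manifold $\pi_*A$ is finite, so the duality is invisible to $\Z_p$-valued bilinear forms. Over $BG$ it becomes the unimodular form $(f,f')\mapsto\epsilon(ff')$, where
\[\epsilon(f)=\pm\frac1{4\ell}\sum_{\zeta\in F_p}(\zeta-\zeta^{-1})^2f(\zeta).\]
\end{example}

Our construction of the trace is a homotopical relative of the modified trace on projective modules over a Hopf algebra \cite{bbg}. The vanishing result behind Theorem~\ref{nonfree} is an analogue of the Tate vanishing of Greenlees and Sadofsky \cite{grs}. The reduction to $T$ in the proof of \eqref{formula} is in the spirit of \cite{fhtc}, and the computation of twisted $K$-groups is taken from \cite{fht1}.

Section~\ref{s:string} shows how to integrate a cyclic trace over a base. Section~\ref{s:fusion} constructs the trace on the fibers. Theorems~\ref{main} and~\ref{nonfree} are proved in section~\ref{s:compare}, and Theorem~\ref{verlinde} in section~\ref{s:verlinde}. Section~\ref{s:further} discusses smoothness and what remains open.

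\section{String Topology over a General Base}\label{s:string}

A map of spaces $f$ induces functors $f_!\dashv f^*\dashv f_*$ on local systems. We regard a point $y\in B$ as a map $*\to B$, and we identify objects of $\V$ with constant local systems. Let $\Delta\colon B\to B\times B$ be the diagonal and $q$ the first projection. Put
\[D_B=q_*\Delta_!\one,\qquad \Gamma_c(B;Y)=C(B;D_B\otimes Y).\]
Tensor the counit $q^*D_B\to\Delta_!\one$ with $q^*Y$ and take the colimit over the first variable. The adjoint of the result is the \emph{norm map}
\[\Nm\colon\Gamma_c(B;Y)\to\Gamma(B;Y).\]
We use the following standard properties; see \cite{klein,cnossen}, and \cite{ms} for fiberwise Atiyah duality.

\begin{enumerate}
\item[(N1)] The norm is natural in $Y$ and is $\V$-linear: it commutes with the canonical maps $V\otimes\Gamma(B;Y)\to\Gamma(B;V\otimes Y)$. On $y_!\one$ it is the identity of $(D_B)_y$, naturally in $y$. It is the unique linear transformation from a colimit-preserving linear functor to $\Gamma$ that is an equivalence on all $y_!\one$.
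\item[(N2)] If $B$ is finitely dominated, the norm is an equivalence. For a closed manifold it is Atiyah duality.
\item[(N3)] If $\pi\colon B'\to B$ is a smooth bundle of closed manifolds with vertical tangent bundle $T_\pi$, then $D_{B'}\simeq S^{-T_\pi}\otimes\pi^*D_B$, and the norm of $Y$ over $B'$ is the norm of $\pi_*Y$ over $B$.
\end{enumerate}
Property (N3) follows from the uniqueness in (N1). Indeed, the equivalence $\pi_*\simeq\pi_!(S^{-T_\pi}\otimes-)$ shows that $\pi_*$ preserves colimits, satisfies the projection formula, and carries $y_!\one$ to a shift of $\pi(y)_!\one$. In the same way, the norm over a product of classifying spaces of tori is the composite of the norms over the factors.

Call $Y$ \emph{Tate acyclic} if the norm is an equivalence on $Y\otimes Z$ for every local system $Z$. Such objects form a thick tensor ideal $\T(B)$. For $\pi$ as in (N3), the projection formula gives
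\begin{equation}\label{updown}
\pi^*\T(B)\subset\T(B'),\qquad \pi_*\T(B')\subset\T(B).
\end{equation}

\begin{lem}\label{induced}
If $R[G]$ is perfect, then $y_!V\in\T(BG)$ for all $y\in BG$ and $V\in\V$.
\end{lem}

\begin{proof}
Since $y_!V\otimes Z\simeq y_!(V\otimes Z_y)$, it is enough to show that the norm is an equivalence on every $y_!V=V\otimes y_!\one$. By (N1), this amounts to showing that $V\otimes\Gamma(Y)\to\Gamma(V\otimes Y)$ is an equivalence for $Y=y_!\one$.

As $R[G]$ is dualizable, $y_*\one\otimes Z\simeq y_*(Z_y)$, and so $\Gamma(y_*\one\otimes Z)\simeq Z_y$. The map in question is therefore an equivalence for $Y=y_*\one\otimes Z$. Finally, $y_!\one$ is a retract of $y_*\one\otimes y_!\one\simeq y_!(R[G]^\vee)$.
\end{proof}

\begin{prop}\label{integrate}
Let $\B$ be a Tate acyclic local system of algebras on $B$, with a cyclic trace $\tr$ taking values in a constant object $\lambda$. Then $A=\Gamma(B;\B)$ has a cyclic trace with values in $\Gamma_c(B;\lambda)$, whose underlying map is $\Gamma_c(\tr)\circ\Nm^{-1}$.

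If $\tr$ is a Calabi--Yau structure and $B$ is oriented, then composing with
\[\Gamma_c(B;\lambda)\simeq C(B;\mu_B\otimes\lambda)\to\mu_B\otimes\lambda\]
gives a Calabi--Yau structure on $A$. Under $A\simeq\mu_B\otimes C(B;\B)$, its coproduct is the coproduct of $\B$ followed by the diagonal $C(B;\B\otimes\B)\to C(B;\B)\otimes C(B;\B)$.
\end{prop}

\begin{proof}
The counit from the constant system $A$ to $\B$ is a map of algebras, so it induces a map of cyclic bar constructions. Taking adjoints gives maps of cyclic objects
\[A^{\otimes(\bullet+1)}\longrightarrow\Gamma(B;\B^{\otimes(\bullet+1)})\xleftarrow{\ \Nm\ }\Gamma_c(B;\B^{\otimes(\bullet+1)}).\]
The second is an equivalence because $\T(B)$ is an ideal. Since $\Gamma_c$ preserves colimits, geometric realization gives $S^1$-equivariant maps
\[HH(A)\to\Gamma_c(B;HH(\B))\to\Gamma_c(B;\lambda).\]
In simplicial degree zero the composite is $\Gamma_c(\tr)\circ\Nm^{-1}$.

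Now assume the further hypotheses, and put $A'=C(B;\B^\vee)$. For $V\in\V$, Tate acyclicity and (N1) give
\[\Hom(A',V)\simeq\Gamma(B;\B\otimes V)\simeq A\otimes V.\]
So $A'$ is dualizable with dual $A$, and the evaluation map is
\[A\otimes A'\to C(B;\B\otimes\B^\vee)\to C(B;\one)\to\one.\]
The trace identifies $\B$ with $\lambda\otimes\B^\vee$, so we have an equivalence
\begin{equation}\label{selfdual}
A\simeq\Gamma_c(B;\B)\simeq\mu_B\otimes\lambda\otimes A'.
\end{equation}
Apply the norm to the second factor and to the target of the product $A\otimes A\to A$. By naturality and linearity of the norm, the product becomes
\[A\otimes\Gamma_c(B;\B)\to\Gamma_c(B;\B\otimes\B)\to\Gamma_c(B;\B).\]
Hence the trace pairing on $A$ is the evaluation map transported by \eqref{selfdual}, and it is a duality.

The coproduct of a Frobenius algebra is the dual of its product, transported by its self-duality. The dual of $A\otimes A\to\Gamma(B;\B\otimes\B)\to A$ is $A'\to C(B;\B^\vee\otimes\B^\vee)\to A'\otimes A'$. This gives the last assertion.
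\end{proof}

The same proof works in families, that is, with $\V$ replaced by local systems on a parameter space. Tate acyclicity and nondegeneracy can be checked at each value of the parameter.

\section{Twisted Fusion and the Trace on the Fibers}\label{s:fusion}

Put $P=K(\Lambda,n+1)$. Delooping $\chi$ gives a symmetric monoidal functor $a\mapsto\V_a$ from $P$ to invertible $\V$-linear categories, with $\V_0=\V$. Each $\V_a$ is equivalent to $\V$ by a choice of path, so it has a well-defined subcategory $\mathcal P_a$ of perfect objects. Endomorphism objects in $\V_a$ are algebras in $\V$, without any choice.

We use the following facts from \cite[\S\S2, 4]{hss}. The dimension of a dualizable object in a symmetric monoidal $\infty$-category carries a circle action, which is natural for symmetric monoidal functors. For $R$-linear categories the dimension is Hochschild homology, and it is equivariantly functorial in exact $R$-linear functors of small categories.

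\begin{lem}\label{matrix}
For $a\in P$ and $Q\in\mathcal P_a$, the algebra $\End(Q)$ has a Calabi--Yau structure with values in $\one$, naturally in the pair $(a,Q)$. For $a=0$ its underlying map is the evaluation $Q\otimes Q^\vee\to\one$.
\end{lem}

\begin{proof}
For both choices of $\V$, the category $\mathcal P_0$ consists of the perfect $R$-modules, so we may work with $R$-modules. The object $Q$ gives an equivariant map $HH(\End Q)\to HH(\mathcal P_a)$.

By naturality of dimensions, the family $a\mapsto HH(\mathcal P_a)$, with its circle action, is obtained by applying $\chi$ to the dimension function of the symmetric monoidal $\infty$-groupoid $P$. That function is a map $P\times BS^1\to\Omega P=K(\Lambda,n)$, trivialized on $\{0\}\times BS^1$. Since $P\wedge BS^1_+$ is $n$-connected, the space of such maps is contractible. Thus $HH(\mathcal P_a)\simeq R$, with trivial action and naturally in $a$.

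For $a=0$ we have constructed the usual trace of an endomorphism of a perfect module, which is nondegenerate. Nondegeneracy for all $a$ follows because $P$ is connected.
\end{proof}

Let $X=BG$, and assume that $R[G]$ and $R^\tau[G]$ are perfect. The map $\sigma(y,y')=\tau(y')-\tau(y)$ from $X\times X$ to $P$ is canonically trivial on the diagonal. We can therefore form $Q=\Delta_!\one$ among the $\sigma$-twisted local systems, which are the sections of the family $\V_\sigma$. The stalk of $Q$ at $(y,y')$ is the twisted homology of the space of paths from $y$ to $y'$, and is perfect. So $\E=\End(Q)$ is an untwisted local system of algebras on $X\times X$.

Let $u\colon\one\to\Delta^*Q$ be the unit of adjunction. Restricting to the diagonal and evaluating on $u$ gives an equivalence
\begin{equation}\label{morita}
q_*\E\simeq\Delta^*Q=\A.
\end{equation}
At $y$ this is the usual description of the Thom spectrum $R^\tau[\Omega_yX]$, with its loop product, as the endomorphism algebra of the twisted local system $y_!\one$; see \cite[\S7]{ccry}. By the projection formula,
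\[\E\simeq Q\otimes Q^\vee\simeq\Delta_!(\A^\vee).\]
Let $\theta=\Delta_!(u^\vee)\colon\E\to\Delta_!\one$, with untwisted target, and define
\[s_!=q_*\theta\colon\A\to D_X.\]

\begin{prop}\label{fiber}
The local system of algebras $\A$ has a cyclic trace with values in the constant object $C(X;D_X)$. Its underlying map is $s_!$ followed by $D_X\to C(X;D_X)$. An orientation of $X$ turns it into a Calabi--Yau structure with values in $\mu_X$.

If $G$ is a compact Lie group, then $s_!$ is the fiberwise Pontrjagin--Thom collapse onto the unit section, and in the oriented case the coproduct of $\A$ is $m_!$.
\end{prop}

\begin{proof}
The restriction of $\E$ to $\{y\}\times X$ is $y_!(\A_y^\vee)$, which is Tate acyclic by Lemma~\ref{induced}. By Lemma~\ref{matrix}, $\E$ has a Calabi--Yau structure with values in $\one$. Applying Proposition~\ref{integrate} along the fibers of $q$ gives the cyclic trace on $\A$, and the Calabi--Yau structure when $X$ is oriented.

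The map $\E=\Delta_!(\A^\vee)\to\one$ underlying the trace is determined by its adjoint $\A^\vee\to\one$. This adjoint is computed on the diagonal, where $\sigma=0$ and the trace is evaluation, so it is $u^\vee$. Thus the underlying map is $\theta$ followed by the counit $\Delta_!\one\to\one$. The fiberwise norm is natural, and on $\Delta_!\one$ it is the identity of $D_X$. This gives the stated underlying map on $\A$.

Now let $G$ be a compact Lie group. Then $\Delta$ is equivalent to a bundle with fiber $G$ and vertical tangent bundle $\g$, and its pullback along itself is $Ad(EG)\to X$. Collapsing onto the unit section gives natural maps
\[c_Y\colon\Delta^*\Delta_!Y\to S^\g\otimes Y.\]
By Atiyah duality their adjoints $\Delta_!Y\to\Delta_*(S^\g\otimes Y)$ are equivalences. For $Y=\one$, applying $q_*$ gives the identification $D_X\simeq S^\g\otimes\one$. So $s_!$ is the composite
\[\A=q_*\E\to\Delta^*\E\xrightarrow{\ \Delta^*\theta\ }\Delta^*\Delta_!\one\xrightarrow{\ c_\one\ }S^\g\otimes\one.\]
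By naturality, the last two maps compose to $(1\otimes u^\vee)\circ c_{\A^\vee}$.

Let $c\colon\A\to S^\g\otimes\one$ be the collapse with twisted coefficients. The identification $\Delta^*\Delta_!(\A^\vee)\simeq\A\otimes\A^\vee$ is given by parallel transport of $Q^\vee$ around loops, which is the identity along the unit section. Under it, therefore, $c_{\A^\vee}=c\otimes1$. By \eqref{morita}, the composite $\A\to\A\otimes\A^\vee\xrightarrow{1\otimes u^\vee}\A$ is the identity. Hence $s_!=c$.

Finally, the coproduct of a Frobenius algebra is the only homotopy class of right module maps whose composite with $1\otimes(\text{counit})$ is the identity. The square expressing $m(m\times1)=m(1\times m)$ is cartesian, so base change gives $m_!m_*=(1\times m)_*(m\times1)_!$. Thus $m_!$ is a right module map. Orient the fibers of $m$ by the second factor of $G\times G$. Then $(1\otimes s_!)m_!=(m(1\times s))_!=1$, so $m_!$ is the coproduct.
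\end{proof}

\section{Comparison of the string and fusion structures}\label{s:compare}

\begin{proof}[Proof of Theorem~\ref{main}]
By (N2), every local system on $M$ is Tate acyclic. Pull back the trace of Proposition~\ref{fiber} to $M$ and apply Proposition~\ref{integrate}. This proves (a).

In the situation of (b), the norm identifies $A$ with $C(M;S^{-TM}\otimes\A)$, which is the twisted homology of $Ad(E)^{-TM}$. The product of sections is the external product, followed by restriction to the diagonal of $M$ and then by fiberwise multiplication. Atiyah duality turns restriction to the diagonal into $\tilde\Delta_!$, so this is the string product (compare \cite{ck}). The formulas for the counit and the coproduct are those of Propositions~\ref{integrate} and~\ref{fiber}.

For the converse, a self-dual $R$-module is dualizable, hence perfect. Put $X=BG$ and identify $R[G]$-bimodules with local systems on $X\times X$. The diagonal bimodule is $\Delta_!\one$, and $\Hom(R[G],\lambda)$ is $\Delta_*\lambda$. A map $HH(R[G])\to\lambda$ is the same as a bimodule map $\Delta_!\one\to\Delta_*\lambda$, and nondegeneracy says that this map is an equivalence. Applying $q_*$ gives $D_X\simeq\lambda$.
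\end{proof}

For the rest of the paper $R=K_p$, and modules are $p$-complete. We suppress suspensions when they play no role.

\begin{proof}[Proof of Theorem~\ref{nonfree}]
We first show that $\A\in\T(BG)$, beginning with the local system $\A_T$ attached to the group $T$ and the restriction of $\tau$.

By the Smith normal form, there are a basis $\gamma_1,\dots,\gamma_r$ of $\pi_1T$, a basis $z_1,\dots,z_r$ of the character group, and integers $d_j>0$ with $b(\gamma_j)=z_j^{d_j}$. The transgression of $\tau$ to $LBT=BT\times T$ is
\[\sum_jc_1(z_j^{d_j})\times\gamma_j^*,\]
where the $\gamma_j^*\in H^1(T)$ form the dual basis. So the twisting is a product of twistings with monodromy $z_j^{d_j}$ around the $j$-th circle. For $\phi\in K_p^0(BT)$, write $Y_\phi$ for the cofiber of $\phi\colon\one\to\one$. The usual cell structure on each circle gives
\begin{equation}\label{koszul}
\A_T\simeq\bigotimes_jY_{\phi_j},\qquad\phi_j=z_j^{d_j}-1.
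\end{equation}
Here the unit is the inclusion of the bottom cell, and $s_!$ is the projection to the top cell.

Put $x_j=1-z_j^{-1}$. By the Gysin sequence, $\bigotimes_jY_{x_j}$ is a shift of $y_!\one$, so it is Tate acyclic by Lemma~\ref{induced}. By thickness, so is $Z_N=\bigotimes_jY_{x_j^N}$ for every $N$.

The elements $p^2$ and $\phi_j^2$ act as zero on $\A_T/p$. Modulo $p$, the series $\phi_j$ is a unit times a power of $x_j$. Hence $x_j^N$ acts as zero on $\A_T/p$ for large $N$ and all $j$, and $\A_T/p$ is a retract of $\A_T/p\otimes Z_N$. Equivalences of $p$-complete modules are detected modulo $p$, so $\A_T\in\T(BT)$.

Let $\pi\colon BT\to BG$ be the bundle with fiber $G/T$. The inclusion of $T$ gives a map $i\colon\A_T\to\pi^*\A$ preserving units. The composite
\[\pi^*\A\to\A_T\otimes\pi^*\A\xrightarrow{\ m(i\otimes1)\ }\pi^*\A\]
is the identity, so $\pi^*\A\in\T(BT)$. By \eqref{updown}, $\A\otimes\pi_*\one\simeq\pi_*\pi^*\A$ lies in $\T(BG)$. An invariant complex structure on $G/T$ gives a Gysin map $\pi_*\one\to\one$. Its composite with the unit $\one\to\pi_*\one$ is an equivalence, since on stalks it is the Todd genus of $G/T$, which is $1$. So $\A$ is a retract of $\A\otimes\pi_*\one$, and $\A\in\T(BG)$.

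Now $B\to BG$ is a bundle with fiber $E$. By \eqref{updown}, $\A$ is Tate acyclic on $B$. By (N3), $D_B=S^{\g-TE}\otimes\one$, so $B$ is oriented. The theorem follows from Propositions~\ref{fiber} and~\ref{integrate}.
\end{proof}

\section{Comparison with the Verlinde algebra}\label{s:verlinde}

Let $B$ be oriented, let $Y\in\T(B)$, and let $\psi\colon Y\to\one$ be a map of any degree. Write $\int_B\psi$ for the composite
\[\Gamma(B;Y)\xrightarrow{\ \Nm^{-1}\ }\Gamma_c(B;Y)\xrightarrow{\ \psi\ }\Gamma_c(B;\one)\to\mu_B.\]
This is natural in $Y$. The counit of $\Gamma(BG;\A)$ is given on $f\in K_p^0(BG)$ by $\epsilon_G(f)=\int_{BG}s_!(fu)$. We orient $BT$ by a framing of $\ft$.

We only need identifications of dualizing objects up to sign, and this is automatic. All the identifications below are defined over the sphere spectrum, so any two differ by a unit in stable cohomotopy. Over $BT$ or $\CP^{N-1}$ the image of such a unit in $K$-theory is $\pm1$, since the Chern character is injective.

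\begin{lem}\label{torus}
For a torus, $\epsilon_T(f)=\pm|F|^{-1}\sum_{t\in F_p}f(t)$.
\end{lem}

\begin{proof}
Use the coordinates $z_j$ to write $BT$ as a product. By \eqref{koszul} and the compatibility of norms with products, it suffices to treat $T=U(1)$, with $\A_T=Y_\phi$ and $\phi=z^d-1$. Indeed, both sides vanish on the ideal generated by the $\phi_j$, and the quotient by this ideal is spanned by monomials.

Put $x=1-z^{-1}$. The cofiber of the norm on $\one$ is the Tate spectrum $K_p^{tT}$, and $\pi_0K_p^{tT}=\Z_p((x))^\wedge_p$. Let
\[\rho\colon\pi_0K_p^{tT}\to\pi_{-1}\Gamma_c(BT;\one)\to\pi_{-1}\Sigma K_p=\Z_p\]
be the boundary map followed by the augmentation. Any series $\phi$ that is nonzero modulo $p$ is invertible in $\pi_0K_p^{tT}$, and $Y_\phi$ is Tate acyclic by the argument of section~\ref{s:compare}. Write $u\colon\one\to Y_\phi$ and $\partial\colon Y_\phi\to\Sigma\one$ for the maps in its cofiber sequence. Comparing this sequence with the norm sequence gives
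\[\textstyle\int_{BT}\partial(fu)=\pm\rho(f/\phi).\]

First take $\phi=x^N$. By the Gysin sequence, $Y_\phi\simeq\pi_*\one$ for the sphere bundle $\pi\colon\CP^{N-1}\to BT$, and $\partial$ is its Gysin map. By (N3) and (N2), the left side is then, up to sign, the holomorphic Euler characteristic of $f$ on $\CP^{N-1}$. For $f=z^k$ this is
\[\binom{k+N-1}{N-1}=\Res_{z=1}\frac{z^k}{x^N}\,\frac{dz}z.\]
The signs for different $N$ agree, as one sees from $x\cdot x^{-N-1}=x^{-N}$. So $\rho$ is, up to sign, the residue with respect to $dz/z$.

Now take $\phi=z^d-1$. The residue of $f/\phi$, expanded in $\Z_p((x))^\wedge_p$, is the sum of its residues in the open $p$-adic unit disc about $z=1$. The poles there are the $d$-th roots of unity $\zeta$ of $p$-power order, and the residue at $\zeta$ is $f(\zeta)/d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{verlinde}]
Note that $H^3(BG;\Z)=0$, so $\g$ does admit a spin$^c$ structure. The orientations of $\g$ and $\ft$ orient $\g/\ft$, and so define a Gysin map $\pi_\natural\colon\pi_*\one\to\one$ for $\pi\colon BT\to BG$. By (N3), the augmentation of $\Gamma_c(BT;\one)$ is $\pi_\natural$ followed by the augmentation of $\Gamma_c(BG;\one)$, up to sign. Since $\pi_*\pi^*\A\simeq\A\otimes\pi_*\one$, it follows that
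\[\textstyle\int_{BT}(\pi^*s_!)(h\cdot\pi^*a)=\pm\int_{BG}s_!(\pi_\natural(h)\,a)\]
for $h\in K_p^0(BT)$ and $a\in\pi_0A$.

Take $h=e$ and $a=fu$. The pushforward $\pi_\natural(e)$ is the Euler characteristic $|W|$ of $G/T$. The unit of $\pi^*\A$ is the image under $i$ of the unit $u_T$ of $\A_T$. Moreover, the collapse of $G$ at the identity restricts on $T$ to the collapse of $T$ followed by $S^\ft\to S^\g$. Thus $(\pi^*s_!)\circ i=e\cdot s^T_!$. Both $\A_T$ and $\pi^*\A$ are Tate acyclic, so naturality gives
\[|W|\,\epsilon_G(f)=\pm\textstyle\int_{BT}(\pi^*s_!)\,i(efu_T)=\pm\epsilon_T(e^2f).\]
Together with Lemma~\ref{torus}, this proves \eqref{formula}.

Next we compute the ring. Let $g=\dim G$. Since $\A\simeq\Sigma^g\A^\vee$, the group $\pi_jA$ is the $p$-adic twisted $K$-cohomology of $LBG$ in degree $g-j$. The twisting is the transgression of $\pm\tau$, and the sign does not matter in what follows. (See \cite{abg} for the comparison with the usual twisted $K$-theory.) We use two published results.
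\begin{itemize}
\item For $G$ connected with $\pi_1G$ torsion free and $\tau$ nondegenerate, ${}^\tau\!K_G^{g+1}(G)=0$, and ${}^\tau\!K_G^g(G)$ is a quotient of the representation ring $\Rep(G)$ that is free abelian of finite rank \cite[\S4]{fht1}.
\item The twisted $K$-theory of $LBG$ is the completion of ${}^\tau\!K_G^*(G)$ at the augmentation ideal \cite{lahtinen}.
\end{itemize}
It follows that $\pi_1A=0$, and that $\pi_0A$ is a finite free $\Z_p$-module which is cyclic over the local ring $K_p^0(BG)$. As it is also an algebra over this ring, Nakayama's lemma shows that it is generated by its unit.

By Theorem~\ref{nonfree} the pairing on $\pi_0A$ is perfect. So the kernel of $K_p^0(BG)\to\pi_0A$ is the radical of the form $\epsilon(ff')$. The class $e$ is a unit times $\prod_{\alpha>0}(1-\alpha)$, where $\alpha$ runs over the positive roots, and $e^2$ is $W$-invariant. Evaluations at distinct conjugacy classes are linearly independent. By \eqref{formula}, the radical therefore consists of the classes that vanish at the regular elements of $F_p$.

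Let $G$ be simple and simply connected, and let $\tau=k+h^\vee$. Put $\delta=\prod_\alpha(1-\alpha)$, the product over all roots. The Verlinde algebra $V_k$ is the quotient of $\Rep(G)$ by the characters vanishing at the regular elements of $F$. Its Frobenius form, the multiplicity of the trivial representation, is
\begin{equation}\label{vform}
f\longmapsto\frac1{|W|\,|F|}\sum_{t\in F}\delta(t)f(t);
\end{equation}
see \cite{fhtc,fht1}. The completion at $p$ and the augmentation ideal is the direct factor of $V_k\otimes\Z_p$ supported on the elements of $p$-power order. For the spin structure, $e$ is the Weyl denominator, so $e^2=\pm\delta$. On this factor, then, \eqref{vform} agrees with \eqref{formula}.

Finally, for $\tau=0$ the augmentation $\A\to\one$ splits the unit. So $A$ has $\Gamma(BG;\one)$ as a retract, and $\pi_0(A/p)$ is infinite. A dualizable $p$-complete $K_p$-module has finite homotopy groups modulo $p$.
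\end{proof}

We can now recover the whole Verlinde algebra at each prime. Let $\cO$ be obtained from $\Z_p$ by adjoining the roots of unity of order $|F_{p'}|$.

\begin{cor}\label{all}
Let $G$ be simple and simply connected, and let $\tau=k+h^\vee$ with $k\geq0$. For each $v\in F_{p'}$, the centralizer $Z_G(v)$ has a connected cover $H_v$, of degree $n_v$ prime to $p$, with torsion-free fundamental group. Let $A_v$, $\epsilon_v$ and $e_v$ be the algebra, counit and Euler class of Theorem~\ref{verlinde} for $H_v$ and the pullback of $\tau$. Then
\[V_k\otimes\cO\cong\prod_{v\in F_{p'}/W}\pi_0A_v\otimes_{\Z_p}\cO\]
as rings, where some factors may be zero. On the factor indexed by $v$, the Verlinde form is $f\mapsto\pm\epsilon_v(\nu_vf)$, where $\nu_v(t)=n_v^2\,\delta(vt)/e_v(t)^2$ is a unit of $K_p^0(BH_v)\otimes_{\Z_p}\cO$.
\end{cor}

\begin{proof}
As $G$ is simply connected, $Z_G(v)$ is connected, and its Weyl group is the stabilizer $W_v$ of $v$. Conjugate $v$ into the fundamental alcove. Let $J$ be the set of nodes of the affine Dynkin diagram whose walls do not contain it, and let $a_j$ and $a_j^\vee$ be the marks and comarks. Then $\pi_1Z_G(v)$ is $\Z^J$ modulo the vector $(a_j^\vee)_{j\in J}$, so its torsion subgroup has order $\gcd_Ja_j^\vee$. This divides $\gcd_Ja_j$.

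If $v$ has order $N$, the affine simple roots take values $N_j/N$ at the corresponding point of the alcove, with $N_j\in\Z$ and $\sum_Ja_jN_j=N$. So $\gcd_Ja_j$ divides $N$ and is prime to $p$. A complement to the torsion subgroup now defines $H_v$. Passing to this cover changes neither $K_p^0(BT)$ nor $F_p$, and it multiplies $|F|$ by $n_v^2$.

The finite $\cO$-algebra $V_k\otimes\cO$ is the product of its completions at the maximal ideals of $\Rep(G)\otimes\cO$ given by evaluation modulo $p$ at the points $v\in F_{p'}/W$. We have $\Rep(G)=\Rep(T)^W$, and completion is flat. So the completion of $\Rep(G)\otimes\cO$ at $v$ is the ring of $W_v$-invariants in the completion of $\Rep(T)\otimes\cO$ at $v$. Translation by $v$ identifies it with
\[K_p^0(BT)^{W_v}\otimes_{\Z_p}\cO=K_p^0(BH_v)\otimes_{\Z_p}\cO.\]

For $t\in F_p$ and a root $\alpha$, we have $\alpha(vt)=1$ if and only if $\alpha(v)=\alpha(t)=1$. Thus $vt$ is regular in $G$ exactly when $t$ is regular in $Z_G(v)$. Theorem~\ref{verlinde} now identifies the factor at $v$ with $\pi_0A_v\otimes_{\Z_p}\cO$.

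The part of \eqref{vform} supported on this factor is
\[\frac1{|W_v|\,|F|}\sum_{t\in F_p}\delta(vt)f(vt).\]
Comparison with \eqref{formula} gives $\nu_v$. It is $W_v$-invariant, and it is a unit because $1-\alpha(v)$ is a unit of $\cO$ whenever $\alpha(v)\neq1$.
\end{proof}

\section{Further Remarks}\label{s:further}

An algebra is \emph{smooth} if it is dualizable as a bimodule over itself, that is, if Hochschild cohomology with coefficients is a linear, colimit-preserving functor. The proof of Theorem~\ref{nonfree} has the following consequence.

\begin{cor}
If $G$ is a compact connected Lie group and $\tau$ is nondegenerate, then $K_p^\tau[G]$ is smooth in the category of $p$-complete $K_p$-modules. Its Hochschild cohomology is $\Gamma(BG;\A)$.
\end{cor}

\begin{proof}
Put $X=BG$. Bimodules over $K_p^\tau[G]$ are $\sigma$-twisted local systems on $X\times X$, and the diagonal bimodule is $Q$. For a bimodule $Z$ we have $\Hom(Q,Z)=\Gamma(X;\Delta^*Z)$. For $Z=Q$ this gives the second assertion.

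As in \eqref{morita}, $\Delta^*Z$ is obtained by applying $q_*$ to the stalkwise mapping object from $Q$ to $Z$. It is therefore a module over $q_*\E=\A$. So it is a retract of $\A\otimes\Delta^*Z$, and is Tate acyclic. Hence $\Hom(Q,-)\simeq\Gamma_c(X;\Delta^*-)$, which is linear and preserves colimits.
\end{proof}

For $G$ simple and simply connected and $\tau=k+h^\vee$, the completed Verlinde algebra is thus the derived center of a smooth and proper Calabi--Yau algebra. Such algebras are the input for field theories extended down to points \cite[\S4.2]{lurie}. Freed, Hopkins and Teleman ask in \cite{fhtor} whether their theory has an extension of this kind, and $K_p^\tau[G]$ is a candidate for its value on a point after completion. We have not constructed that extended theory here.

Our results on the Verlinde algebra are $p$-adic and use Borel constructions. Corollary~\ref{all} recovers $V_k$ and its trace at every prime, but it does not glue the primes together. We expect that the genuinely equivariant twisted $K$-homology spectrum of $G$ carries a Calabi--Yau structure over $K$ which induces all of these, and we leave this open.

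\end{document}
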